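\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ba}{\mathbf a}
\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Some infinitely generated Yoneda algebras]{Some infinitely generated Yoneda algebras from the McCool groups}
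\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conner and Goetz showed by a computer calculation that the rational cohomology algebra of the McCool group $P\Sigma_n$ is not Koszul for $n\ge4$. They asked whether its quadratic dual $U(\g_n)$ has a finitely generated Yoneda algebra. We prove, over every field and without a computer, that it does not: $H^i(\g_n)$ is infinite dimensional for $3\le i\le\binom{n+1}{4}+1$, and $H^3(\g_n)$ grows exponentially. We also decompose the kernel of the Johnson homomorphism of $\g_n$ as a direct product, and show that $K(P\Sigma_n,1)$ is a formal space.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to explain why the cohomology algebras of the McCool groups are not Koszul, and to show that the obstruction is infinite dimensional in a long range of cohomological degrees.

The problem comes from rational homotopy theory. A space is \emph{formal} if its algebra of polynomial forms is joined to its rational cohomology by quasi-isomorphisms of commutative differential graded algebras. By a theorem of Papadima and Yuzvinsky \cite{PY}, a connected formal space with finite Betti numbers has an aspherical $\Q$-completion exactly when its rational cohomology is Koszul.

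The McCool group $P\Sigma_n$ consists of the automorphisms of a free group of rank $n$ that send each element of a fixed basis to a conjugate of itself. McCool \cite{McCool} gave a finite presentation of it, and Jensen, McCammond and Meier \cite{JMM} proved that its cohomology ring is quadratic, as Brownstein and Lee \cite{BL} had conjectured. Over a field $\kk$, the quadratic dual of $H^*(P\Sigma_n,\kk)$ is the enveloping algebra of a Lie algebra $\g_n$. For $\kk=\Q$, Berceanu and Papadima \cite{BP} identified $\g_n$ with the graded Lie algebra of the lower central series of $P\Sigma_n$; they also showed that the group is $1$-formal.

Cohen and Pruidze \cite{CP} raised the question of whether $H^*(P\Sigma_n,\Q)$ is Koszul. Equivalently, writing $H^{i,j}(\g_n)=\Ext^{i,j}_{U(\g_n)}(\kk,\kk)$, one asks whether $H^{i,j}(\g_n)$ vanishes for $i\ne j$. Conner and Goetz \cite{CG} found the answer to be negative for $n\ge 4$. Their proof is a machine computation of a Gr\"obner basis in characteristic $0$, which detects classes in $H^{3,8}(\g_4)$ and $H^{3,9}(\g_4)$. They asked whether $H^*(\g_n)$ is finitely generated \cite[Question 3.7]{CG}, and they left open whether $K(P\Sigma_n,1)$ is formal. More recently, Mart\'inez-P\'erez and Mendon\c ca \cite{MM} decided the Koszul property for the Lie algebras of pure symmetric automorphism groups of all right-angled Artin groups. The negative half of their theorem rests on the same computation.

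Our main result answers the question of Conner and Goetz.

\begin{thm}\label{main}
Let $\kk$ be any field and let $n\ge4$.
\begin{enumerate}
\item $H^{i,j}(\g_n)=0$ for $i<j\le7$, whereas
\[\dim H^{3,j}(\g_n)\ge\binom n4\,2^{\,j-8}\qquad\text{for every } j\ge8.\]
\item $H^i(\g_n)$ is infinite dimensional for every $i$ with $3\le i\le\binom{n+1}{4}+1$.
\end{enumerate}
In particular, $H^*(P\Sigma_n,\kk)$ is not Koszul, $\g_n$ is not of type $FP_3$, and the algebra $H^*(\g_n)$ is not finitely generated.
\end{thm}

For comparison, if $U(\g_n)$ were Koszul its global dimension would be $n-1$. Part (1) is proved in Section 3 and part (2) in Section 4. No step depends on a computer.

The cause of Theorem \ref{main} is the kernel $\fc_n$ of the Johnson homomorphism, that is, of the natural action of $\g_n$ on a free Lie algebra. In their work on the Andreadakis problem, Darn\'e, Enomoto and Satoh \cite{DES} discovered a nonzero element of degree $6$ in $\fc_3$, and obtained from it $\binom n3$ independent elements of $\fc_n$. Their element is our starting point; in Section 2 we give a short proof of its existence which can be checked by hand. We link it to cohomology through the following decomposition and the lemma behind it.

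\begin{thm}\label{product}
Over any field, $\fc_n$ is a direct product of ideals $\fc_n^S$ of $\g_n$ indexed by the subsets $S\subset\{1,\dots,n\}$. The factor $\fc_n^S$ is nonzero whenever $S$ has three or four elements.
\end{thm}

In Section 5 we settle the second question. The proof is independent of the rest of the paper, and applies a criterion going back to Sullivan.

\begin{thm}\label{formal}
For every $n\ge 2$, the space $K(P\Sigma_n,1)$ is formal.
\end{thm}

\section{Definitions of $\g_n$, $\h_n$ and $\fc_n$}

Fix a field $\kk$. Graded Lie algebras are assumed to be positively graded with finite dimensional components. We write $H_i(\g,M)=\Tor_i^{U(\g)}(\kk,M)$ and $H_i(\g)=H_i(\g,\kk)$. Thus $H^{i,j}(\g)$ is dual to the degree $j$ component $H_i(\g)_j$. We refer to \cite{PP} for quadratic algebras, in particular for the fact that a quadratic algebra is Koszul if and only if its dual is, and to \cite{Reu} for free Lie algebras. We will use repeatedly that enveloping algebras are domains.

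Let $n\ge2$. By \cite{McCool}, the group $P\Sigma_n$ has generators $\alpha_{ij}$, $1\le i\ne j\le n$, and relators
\begin{equation}\label{mccool}
[\alpha_{ij},\alpha_{ik}\alpha_{jk}],\qquad[\alpha_{ik},\alpha_{jk}],\qquad[\alpha_{ij},\alpha_{kl}],
\end{equation}
where different letters stand for different indices. With the same convention, let $\g_n$ be the Lie algebra over $\kk$ with generators $x_{ij}$ of degree $1$ and relators
\begin{equation}\label{rels}
[x_{ij},x_{ik}+x_{jk}],\qquad[x_{ik},x_{jk}],\qquad[x_{ij},x_{kl}].
\end{equation}

\begin{thm}[\cite{JMM}]\label{jmm}
The ring $H^*(P\Sigma_n,\Z)$ is the quotient of the exterior algebra on classes $a_{ij}$ of degree $1$, dual to the $\alpha_{ij}$, by the elements $a_{ij}a_{ji}$ and $a_{kj}a_{ji}-a_{kj}a_{ki}+a_{ij}a_{ki}$. It is a free abelian group with Poincar\'e polynomial $(1+ns)^{n-1}$.
\end{thm}

The same presentation and Poincar\'e polynomial therefore hold over $\kk$. Up to sign, \eqref{rels} lists $n^2\binom{n-1}2$ relators. They are linearly independent and orthogonal to the relations of $H^*(P\Sigma_n,\kk)$, and their number is $\dim H^2(P\Sigma_n,\kk)$. So, as in \cite[Lemma 2.2]{CG}, $U(\g_n)$ is the quadratic dual of $H^*(P\Sigma_n,\kk)$.

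A finer grading will be essential. Give $x_{ij}$ the \emph{multidegree} $e_j$, the $j$-th basis vector of $\N^n$. The relators \eqref{rels} are homogeneous, so $\g_n$ and its homology are $\N^n$-graded. We write $|\ba|$ for the sum of the coordinates of $\ba\in\N^n$, and call the set of positions of its nonzero coordinates its \emph{support}. The symmetric group $S_n$ acts on $\g_n$ by permuting indices, and it permutes multidegrees accordingly.

Let $L_n\subset\kk\langle t_1,\dots,t_n\rangle$ be the free Lie algebra on $t_1,\dots,t_n$, where $t_j$ has multidegree $e_j$. Let $d_{ij}$ be the derivation with $d_{ij}(t_l)=\delta_{il}[t_j,t_i]$. These derivations clearly satisfy the last two families of relations in \eqref{rels}. They satisfy the first because $d_{ik}+d_{jk}$ agrees with $\ad t_k$ on $t_i,t_j,t_k$, and $d_{ij}(t_k)=0$. We obtain the \emph{Johnson homomorphism}
\[\tau:\g_n\to\Der(L_n),\qquad\tau(x_{ij})=d_{ij}.\]
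Its kernel $\fc_n$ is a multigraded ideal, stable under $S_n$.

For an $m$-element subset $S\subset\{1,\dots,n\}$, relabelling indices gives a homomorphism $\iota_S:\g_m\to\g_n$. It has a left inverse, which kills every generator having an index outside $S$. Since $\tau(\iota_Sx)$ is $\tau(x)$ extended by zero on the remaining generators, $\iota_S(\fc_m)\subset\fc_n$. In particular, we regard $\g_n$ as a subalgebra of $\g_{n+1}$.

Put $X_j=\sum_{i\ne j}x_{ij}$, and let $\h_n$ be the subalgebra generated by $X_1,\dots,X_n$. The next lemma is known; see \cite[Proposition 3.2]{CG}, where the idea is attributed to Denham, and \cite[Section 3]{DES}. We include a proof valid in all characteristics.

\begin{lemma}\label{inner}
We have
\begin{equation}\label{act}
[x_{ij},X_l]=\delta_{il}[X_j,X_i].
\end{equation}
The subalgebra $\h_n$ is an ideal, it is free on the $X_j$, and $\h_n\cap\fc_n=0$. The Lie algebra $\g_3/\h_3$ is free on the images $\xi_1,\xi_2,\xi_3$ of $x_{21},x_{32},x_{13}$.
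\end{lemma}

\begin{proof}
For $l\ne i$, the bracket $[x_{ij},X_l]$ is a sum of relators. Hence $[X_j,X_i]=\sum_{m\ne j}[x_{mj},X_i]=[x_{ij},X_i]$. This proves \eqref{act}, so $\h_n$ is an ideal. Since $\tau(X_j)=\ad t_j$, the surjection $L_n\to\h_n$, $t_j\mapsto X_j$, followed by $\tau$ is the adjoint representation of $L_n$, which is faithful. So $\h_n$ is free and meets $\fc_n$ trivially. When $n=3$, every relator has the form $[x_{ij},X_k]$ or $[x_{ik},X_k]$, and so disappears once the $X_k$ are set equal to zero.
\end{proof}

We write $\fo_n=\g_n/\h_n$. Eliminating $n$ generators shows that $\fo_n$ is a quadratic Lie algebra.

The next proposition is due to Darn\'e, Enomoto and Satoh \cite[Section 3.3]{DES}, who write down an explicit integral element and verify by direct calculation that $\tau$ kills it. We argue instead by counting, with the help of the divergence cocycle of Alekseev and Torossian \cite{AT}. Trace maps of this kind are a standard way to bound Johnson images; see, for example, \cite{ES}.

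\begin{prop}\label{kappa}
The ideal $\fc_3$ contains a nonzero element $\kappa$ of multidegree $\gamma=(2,2,2)$.
\end{prop}

\begin{proof}
Let $V=(L_3)_\gamma$. Over every field, $\dim V=14$ by Witt's formula, so $\dim(\g_3)_\gamma=28$ by Lemma \ref{inner}. The rank of $\tau$ on $(\g_3)_\gamma$ is the rank over $\kk$ of a fixed integer matrix, which records the values on $t_1,t_2,t_3$ of the Lie monomials of multidegree $\gamma$ in the $d_{ij}$. This rank is largest over $\Q$, so we may assume $\kk=\Q$. We will show that the sign representation of $S_3$ occurs six times in $(\g_3)_\gamma$ and at most five times in its image.

\emph{Step 1: the divergence.} Let $T=\Q\langle t_1,t_2,t_3\rangle$. Let $C=T/[T,T]$ be the space of cyclic words, and write $|v|$ for the class of $v\in T$. Let $p_i(v)$ be the sum of the terms of $v$ ending in $t_i$. For a triple $u=(u_1,u_2,u_3)$ of elements of $L_3$, define a derivation $D_u$ and an element $\dv u\in C$ by
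\[D_u(t_i)=[u_i,t_i],\qquad\dv u=\sum_i|p_i(u_i)|.\]
Then $[D_u,D_v]=D_w$, where $w_i=D_uv_i-D_vu_i-[u_i,v_i]$. Checking on words, one finds
\begin{align*}
p_i(D_uv_i)&=D_up_i(v_i)+p_i(v_i)u_i-\sum_jp_j(v_i)p_i(u_j),\\
p_i([u_i,v_i])&=u_ip_i(v_i)-v_ip_i(u_i).
\end{align*}
Summing over $i$ and passing to $C$ gives $\dv w=D_u(\dv v)-D_v(\dv u)$. Each $d_{ij}$ comes from a triple of divergence zero. Hence every element of $\tau((\g_3)_\gamma)$ equals $D_u$ for some $u$ in the kernel of
\[\dv:\Q^3\otimes V\to C_\gamma.\]
Here $\Q^3$ is the permutation representation, and both $\dv$ and $u\mapsto D_u$ are equivariant.

\emph{Step 2: multiplicities.} By Brandt's formula \cite[Chapter 8]{Reu}, the trace of $g\in GL_3$ on the degree $6$ part of $L_3$ is
\[\tfrac16\bigl(\tr(g)^6-\tr(g^2)^3-\tr(g^3)^2+\tr(g^6)\bigr).\]
Take $g=\sigma\cdot\mathrm{diag}(s_1,s_2,s_3)$ with $\sigma\in S_3$, and extract the coefficient of $(s_1s_2s_3)^2$. This shows that the character of $V$ takes the values $14,-2,-1$ on the identity, a transposition and a $3$-cycle. The sign representation therefore has multiplicity $3$ in $V$ and multiplicity $8$ in $\Q^3\otimes V$. We have $\sigma X_j=X_{\sigma(j)}$ and $\sigma\xi_j=\sgn(\sigma)\xi_{\sigma(j)}$. As $|\gamma|$ is even, $(\g_3)_\gamma\cong V\oplus V$, in which the multiplicity is $6$.

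Abbreviate $t_i$ to $i$. The sixteen cyclic words of multidegree $\gamma$ form five orbits, of sizes $2,6,2,3,3$, represented by
\begin{equation}\label{orbits}
|112233|,\quad|112323|,\quad|123123|,\quad|112332|,\quad|121323|.
\end{equation}
The stabilizers of the first three consist of even permutations, and the last two are fixed by $(13)$. So the multiplicity in $C_\gamma$ is $3$. If $\dv$ is onto the sign component of $C_\gamma$, then the multiplicity in its kernel is $8-3=5$, and we are done.

\emph{Step 3: surjectivity.} Let $\phi$ be a linear form on $C_\gamma$ which transforms by the sign character and vanishes on the image of $\dv$. We must show that $\phi=0$. It vanishes on the last two orbits in \eqref{orbits}. Reversal of words commutes with $S_3$, acts on the first three representatives as $(23)$ does, and fixes the last two. Hence reversal changes the sign of $\phi$.

For a word $a=a_1\cdots a_r$ in the letters $1,2$, put $\ell_a=\ad a_1\cdots\ad a_r(t_3)$, so that $p_3(\ell_a)=at_3$. Evaluating $\phi$ on the divergence of $(0,0,[\ell_a,\ell_b])$ gives
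\begin{equation}\label{phi}
\phi|\ell_a\,b\,t_3|=\phi|\ell_b\,a\,t_3|
\end{equation}
whenever $ab$ contains each of $1,2$ twice. First let $b$ be empty. Then $\ell_a$ is a Lie element of degree $5$, so it is fixed by reversal. So is $|\ell_at_3|$, and the left side of \eqref{phi} vanishes. Taking $a=1122$ and $a=1212$, we find that $\phi$ vanishes on the first two orbits.

Thus $\phi$ vanishes on every word which is not a square. Now take $a=212$ and $b=1$. We have $\ell_bat_3=132123-312123$, which involves no square, while
\[\ell_a=2123-2132-2231+2321-1232+1322+2312-3212.\]
The only square in $\ell_abt_3$ is $213213$, with coefficient $-1$. By \eqref{phi}, $\phi$ vanishes on the third orbit as well.
\end{proof}

\section{The factor algebras $U(\fo_n)$}

In this section we compute the homology of $\fo_{n+1}$ in the multidegrees whose last coordinate is at most $2$. We call the last coordinate the \emph{weight}, and denote the weight $r$ part of a multigraded space by a superscript $(r)$. For $1\le i\le n$, put
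\[y_i=x_{i,n+1},\qquad z_i=x_{n+1,i}.\]
The $y_i$ have weight $1$, and all the other generators of $\g_{n+1}$ have weight $0$.

\begin{lemma}\label{weightone}
The elements
\begin{equation}\label{basis}
\ad z_{j_1}\cdots\ad z_{j_r}(y_l),\qquad r\ge0,\quad1\le j_1,\dots,j_r,l\le n,
\end{equation}
form a basis of $\g_{n+1}^{(1)}$, and $\tau$ is injective on $\g_{n+1}^{(1)}$.
\end{lemma}

\begin{proof}
For $i,j,l\le n$, the relations \eqref{rels} give
\begin{equation}\label{xz}
[x_{ij},z_l]=\delta_{il}[z_i,z_j],\qquad[x_{ij},y_l]=(\delta_{jl}-\delta_{il})[z_j,y_i].
\end{equation}
By induction on $r$, the span of the elements \eqref{basis} is stable under each $\ad x_{ij}$. It also contains the $y_l$ and is stable under each $\ad z_j$, so it is all of $\g_{n+1}^{(1)}$.

Let $b$ be the element \eqref{basis}. Each $\tau(z_j)$ kills $t_1,\dots,t_n$ and sends $t_{n+1}$ to $[t_j,t_{n+1}]$. Hence for $i\le n$,
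\[\tau(b)(t_i)=\tau(z_{j_1})\cdots\tau(z_{j_r})\tau(y_l)(t_i)=-\delta_{il}\ad t_l\ad t_{j_r}\cdots\ad t_{j_1}(t_{n+1}).\]
The part of this expression ending in $t_{n+1}$ is $-\delta_{il}\,t_lt_{j_r}\cdots t_{j_1}t_{n+1}$. It follows that the derivations $\tau(b)$ are linearly independent.
\end{proof}

\begin{lemma}\label{module}
The natural map $\g_n\to\fo_{n+1}^{(0)}$ is an isomorphism. The resulting $\g_n$-module $M=\fo_{n+1}^{(1)}$ is free over $U(\h_n)$ with basis $y_1,\dots,y_{n-1}$, and it is annihilated by $\fc_n$.
\end{lemma}

\begin{proof}
We keep the notation $X_j$ for the generators of $\h_n$. The generators of $\h_{n+1}$ are then $X_j'=X_j+z_j$ and $Y=y_1+\dots+y_n$. In $\fo_{n+1}$ we have $z_j=-X_j$, so the natural map is onto. To construct its inverse, send $x_{ij}\mapsto x_{ij}$, $y_j\mapsto0$ and $z_j\mapsto-X_j$. This kills the relators of positive weight. The relations of weight $0$ involving some $z_l$ are the first equations in \eqref{xz}, and they are respected by \eqref{act}. We obtain a retraction $\g_{n+1}\to\g_n$ which kills $\h_{n+1}$, as required.

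Applying \eqref{act} in $\g_{n+1}$ gives $[z_j,X_l']=0$ and $[z_j,Y]=[X_j',Y]$. Hence $\h_{n+1}^{(1)}$ is spanned by the elements
\[\ad X'_{j_r}\cdots\ad X'_{j_1}(Y)=\ad z_{j_1}\cdots\ad z_{j_r}(Y).\]
So the elements \eqref{basis} with $l<n$ give a basis of $M$. Since $z_j$ acts on $M$ as $-X_j$, this proves freeness.

Finally, $\fc_n\subset\fc_{n+1}$ and $\fc_{n+1}$ is an ideal. Therefore $[\fc_n,\g_{n+1}^{(1)}]\subset\fc_{n+1}^{(1)}$, which is zero by Lemma \ref{weightone}.
\end{proof}

Let $N$ be the kernel of the bracket $\bigwedge^2M\to\fo_{n+1}^{(2)}$, and define $\fo_n$-modules
\[W=M/\h_nM,\qquad\overline N=N/\h_nN.\]
The module $W$ has dimension $n-1$ and lies in the single multidegree $e_{n+1}$, so it is trivial. The first formula below comes from the proof of \cite[Proposition 3.3]{CG}.

\begin{prop}\label{ss}
For $n\ge 2$ there are isomorphisms of multigraded vector spaces
\begin{enumerate}
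\item $H_i(\g_n)\cong H_i(\fo_n)\oplus\bigl(H_{i-1}(\fo_n)\otimes H_1(\h_n)\bigr)$;
\item $H_i(\fo_{n+1})^{(0)}\cong H_i(\g_n)$;
\item $H_i(\fo_{n+1})^{(1)}\cong H_{i-1}(\fo_n)\otimes W$;
\item $H_i(\fo_{n+1})^{(2)}\cong H_{i-2}(\fo_n,\overline N)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\h_n$ is free on linearly independent elements of degree $1$, restriction $H^*(\g_n)\to H^*(\h_n)$ is onto. By multiplicativity, the Hochschild--Serre spectral sequence of $\h_n\subset\g_n$ degenerates at $E_2=H^*(\fo_n)\otimes H^*(\h_n)$. Dualizing gives (1).

Let $\fn\subset\fo_{n+1}$ be the ideal of elements of positive weight, and consider the spectral sequence
\[E^2_{p,q}=H_p(\g_n,H_q(\fn))\Longrightarrow H_{p+q}(\fo_{n+1}).\]
The subalgebra generated by $M$ is stable under $\g_n$, so its sum with $\g_n$ is a subalgebra containing all the generators of $\fo_{n+1}$. Hence $M$ generates $\fn$, and $H_1(\fn)=M$. The Chevalley--Eilenberg complex shows that $H_q(\fn)$ lies in weights $\ge q$, and that $H_2(\fn)^{(2)}=N$. So in weight $r\le2$ only the row $q=r$ is nonzero, and the parts of $H_i(\fo_{n+1})$ of weights $0,1,2$ are
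\[H_i(\g_n),\qquad H_{i-1}(\g_n,M),\qquad H_{i-2}(\g_n,N).\]

If a $\g_n$-module $P$ is free over $U(\h_n)$, then $H_p(\g_n,P)\cong H_p(\fo_n,P/\h_nP)$. Taking $P=M$ gives (3). To get (4), embed $N$ in $M\otimes M$ by $a\wedge b\mapsto a\otimes b-b\otimes a$; this map is injective in every characteristic. Over the Hopf algebra $U(\h_n)$, the tensor product of a free module with any module is free. As $U(\h_n)$ is a free associative algebra, the graded submodule $N$ of $M\otimes M$ is also free.
\end{proof}

\begin{prop}\label{vanish}
Let $n\ge3$, and suppose that at most three coordinates of $\ba\in\N^n$ are greater than $1$. Then $H_i(\fo_n)_\ba=0$ and $H_i(\g_n)_\ba=0$ for $i\ne|\ba|$.
\end{prop}

\begin{proof}
The hypothesis persists when coordinates are decreased, so by Proposition \ref{ss}(1) the statement for $\fo_n$ implies the statement for $\g_n$. It holds for the free Lie algebra $\fo_3$. Assume it for $\fo_n$, and let $\ba\in\N^{n+1}$ satisfy the hypothesis. Since $n+1\ge4$, some coordinate of $\ba$ is $0$ or $1$, and by symmetry we may take it to be the last. Now apply Proposition \ref{ss}(2) or (3).
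\end{proof}

We next use $\kappa$ to produce homology in weight $2$.

\begin{prop}\label{growth}
For every $j\ge8$, $\dim H_3(\fo_4)_j\ge2^{j-8}$.
\end{prop}

\begin{proof}
Take $n=3$ above. Let $A=U(\fo_3)=\kk\langle\xi_1,\xi_2,\xi_3\rangle$, with augmentation ideal $A_+$. Because $\fo_4$ is quadratic, $H_0(\fo_3,\overline N)\cong H_2(\fo_4)^{(2)}$ is concentrated in degree $2$. The degree $2$ part of $\bigwedge^2M$ is spanned by $y_1\wedge y_2$, which lies in $N$. Hence $\overline N$ is a nonzero cyclic module, generated in multidegree $2e_4$. Write it as $A/I$ for a multigraded left ideal $I\subset A_+$. Up to the shift by $2e_4$, Proposition \ref{ss}(4) gives
\begin{equation}\label{tor}
H_3(\fo_4)^{(2)}\cong\Tor_1^A(\kk,A/I)\cong I/A_+I.
\end{equation}

We have $H_2(\fo_3)=0$, and $H_3(\g_3)=0$ by Proposition \ref{ss}(1). By parts (2) and (3) of that proposition and symmetry, $H_3(\fo_4)$ vanishes in every multidegree having a coordinate less than $2$. By \eqref{tor}, the minimal generators of $I$ have degree at least $2$ in $\xi_3$, and therefore so do all nonzero multihomogeneous elements of $I$. Consequently,
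\begin{equation}\label{start}
\text{an element of $A_+I$ of degree $2$ in $\xi_3$ lies in $\xi_1A+\xi_2A$.}
\end{equation}

Let $\bar\kappa\in\fo_3\subset A$ be the image of $\kappa$. It is nonzero because $\h_3\cap\fc_3=0$. By Lemma \ref{module}, $\kappa$ annihilates $M$, and so it annihilates $N$. Thus $\bar\kappa$ annihilates all of $A/I$, which means that $\bar\kappa A\subset I$.

Order the letters so that $\xi_3$ is smallest. The lexicographically least word in a nonzero homogeneous Lie element is a Lyndon word \cite[Theorem 5.1]{Reu}, and a Lyndon word begins with its smallest letter. Hence $\bar\kappa\equiv\xi_3b$ modulo $\xi_1A+\xi_2A$ for some $b\ne0$. For any nonzero $w\in\kk\langle\xi_1,\xi_2\rangle$, the element $\bar\kappa w\in I$ has degree $2$ in $\xi_3$ and is congruent to $\xi_3bw\ne0$. By \eqref{start}, it does not lie in $A_+I$. So $w\mapsto\bar\kappa w$ embeds $\kk\langle\xi_1,\xi_2\rangle$ in $H_3(\fo_4)$, raising degrees by $6+2$.
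\end{proof}

This yields the first part of Theorem \ref{main}.

\begin{thm}\label{third}
Let $n\ge4$. Then $H^{i,j}(\g_n)=0$ for $i<j\le7$, and $\dim H^{3,j}(\g_n)\ge\binom n42^{j-8}$ for $j\ge8$.
\end{thm}

\begin{proof}
A multidegree $\ba$ with $|\ba|\le7$ satisfies the hypothesis of Proposition \ref{vanish}, which gives the first statement. Let $j\ge8$. By Propositions \ref{ss}(1) and \ref{growth}, $\dim H_3(\g_4)_j\ge2^{j-8}$. By Proposition \ref{vanish}, this space lies in multidegrees of full support. For each four-element set $S$, the split injection $\iota_S$ embeds it in the part of $H_3(\g_n)_j$ with support $S$. These $\binom n4$ subspaces are independent.
\end{proof}

Proposition \ref{vanish} accounts for the long delay observed in \cite{CG}: the Koszul property cannot fail before the multidegree $(2,2,2,2)$. It also locates the classes found there. The ten dimensions of $H^{3,8}(\fo_4)$ lie in that multidegree, and the forty dimensions of $H^{3,9}(\fo_4)$ are shared equally among the four permutations of $(3,2,2,2)$.

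\section{$\fc_n$ as a direct product}

In this section we prove Theorem \ref{product}, and use it to pass from $H^3(\g_n)$ to higher cohomology. For $S\subset\{1,\dots,n\}$, let $\fc_n^S$ be the sum of the components of $\fc_n$ whose multidegree has support exactly $S$. Clearly $\fc_n=\bigoplus_S\fc_n^S$ as a vector space.

\begin{prop}\label{ideals}
Each $\fc_n^S$ is an ideal of $\g_n$. Hence $\fc_n$ is the direct product of the Lie algebras $\fc_n^S$.
\end{prop}

\begin{proof}
Since $\g_2=\h_2$, we have $\fc_2=0$, and we may assume $n\ge3$. Let $c\in\fc_n^S$ be multihomogeneous. If $j\in S$, then $[x_{ij},c]\in\fc_n^S$. If $j\notin S$, then $[x_{ij},c]$ is an element of $\fc_n$ whose multidegree has $j$-th coordinate $1$. It vanishes by Lemma \ref{weightone} and symmetry.
\end{proof}

Thus the ideal generated by the elements $\iota_S(\kappa)$ contains nothing with support of size four. We detect such elements of $\fc_n$ by an estimate of Golod--Shafarevich type.

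\begin{prop}\label{nonzero}
If $S$ has three or four elements, then $\fc_n^S\ne0$.
\end{prop}

\begin{proof}
In the first case, $\fc_n^S$ contains $\iota_S(\kappa)$. For the second, applying $\iota_S$ reduces us to $n=4$ and $S=\{1,2,3,4\}$. Suppose that $\fc_4^S=0$.

Then the part of $(\g_4)_d$ with full support embeds in the space of degree $d$ derivations of $L_4$, which has dimension at most $4^{d+2}$. By Lemma \ref{module}, the part of $\fo_4$ in which a given coordinate vanishes is a copy of $\g_3$, and $\dim(\g_3)_d\le2\cdot3^d$. So $\dim(\fo_4)_d\le4^{d+2}+8\cdot3^d$. It follows that the Hilbert series
\[h(s)=\prod_{d\ge1}(1-s^d)^{-\dim(\fo_4)_d}\]
of $U=U(\fo_4)$ converges for $0<s<1/4$.

Since $\overline N$ is cyclic, Proposition \ref{ss} gives $\dim H_1(\fo_4)=6+2$ and $\dim H_2(\fo_4)=9+6+1$. The minimal resolution of $\kk$ therefore yields an exact sequence
\[0\to K\to U[-2]^{16}\to U[-1]^8\to U\to\kk\to0,\]
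whence $(1-4s)^2h(s)=1+h_K(s)$, where $h_K$ is the Hilbert series of $K$. By Proposition \ref{growth}, $K$ has a nonzero element of degree $8$. As $U$ is a domain, this element generates a free submodule. Hence
\[(1-4s)^2h(s)\ge1+s^8h(s)\qquad\text{for }0<s<1/4.\]
This forces $(1-4s)^2>s^8$, which is false for $s$ close to $1/4$.
\end{proof}

Theorem \ref{product} is now proved. The next lemma is a form of the standard properties of depth, in the sense of F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas \cite{FHJLT}. We write $U(\g)^\vee$ for the graded dual of the left module $U(\g)$; it is a right module.

\begin{lemma}\label{depth}
Let $\g$ be a graded Lie algebra containing nonzero graded ideals $\fa_1,\dots,\fa_m$ whose sum is direct. Then $\Tor_i^{U(\g)}(U(\g)^\vee,\kk)=0$ for $i<m$.
\end{lemma}

\begin{proof}
The graded dual of $\Tor_0^{U(\fa_r)}(U(\fa_r)^\vee,\kk)$ is $\{u\in U(\fa_r):\fa_ru=0\}$, which is zero because $U(\fa_r)$ is a domain. The ideal $\fa=\sum\fa_r$ is the direct product of the $\fa_r$, so $U(\fa)^\vee=\bigotimes_rU(\fa_r)^\vee$. By the K\"unneth formula, $\Tor_q^{U(\fa)}(U(\fa)^\vee,\kk)=0$ for $q<m$.

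By the Poincar\'e--Birkhoff--Witt theorem, $U(\g)$ is a free $U(\fa)$-module with finitely many basis elements in each degree. So $U(\g)^\vee$ is a direct sum of shifted copies of $U(\fa)^\vee$, and $\Tor_q^{U(\fa)}(U(\g)^\vee,\kk)=0$ for $q<m$. The Hochschild--Serre spectral sequence of $\fa\subset\g$ completes the proof.
\end{proof}

\begin{prop}\label{propagate}
Let $\g$ and $m$ be as in Lemma \ref{depth}, and let $i<m$. If $H_i(\g)$ is infinite dimensional, then so is $H_{i+1}(\g)$.
\end{prop}

\begin{proof}
Let $U=U(\g)$, and let $P_\bullet$ be the minimal free resolution of the left module $\kk$, so that $P_q=U\otimes H_q(\g)$. Suppose that $H_{i+1}(\g)$ is finite dimensional. Then the image of $P_{i+1}$ lies in $U\otimes H'$ for some finite dimensional subspace $H'\subset H_i(\g)$. Choose $v\in H_i(\g)$ outside $H'$, and let $\varepsilon\in U^\vee$ be the augmentation. Consider
\[\varepsilon\otimes v\in U^\vee\otimes H_i(\g)=U^\vee\otimes_UP_i.\]
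This is a cycle, because $\varepsilon U_+=0$ and the resolution is minimal. It is not a boundary, because all boundaries lie in $U^\vee\otimes H'$. This contradicts Lemma \ref{depth}.
\end{proof}

We can now finish the proof of Theorem \ref{main}.

\begin{thm}\label{higher}
Let $n\ge4$. Then $H^i(\g_n)$ is infinite dimensional for $3\le i\le\binom{n+1}4+1$. In particular, the algebra $H^*(\g_n)$ is not finitely generated.
\end{thm}

\begin{proof}
Consider $\h_n$ together with the $\fc_n^S$ for $|S|=3,4$. By Lemma \ref{inner} and Propositions \ref{ideals} and \ref{nonzero}, these are nonzero graded ideals whose sum is direct. Their number is
\[m=1+\binom n3+\binom n4=\binom{n+1}4+1.\]
The space $H_3(\g_n)$ is infinite dimensional by Theorem \ref{third}. Now apply Proposition \ref{propagate} for $i=3,\dots,m-1$. The last statement follows because a finitely generated connected graded algebra has finite dimensional components.
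\end{proof}

Our arguments give no upper bound for the range in Theorem \ref{higher}, and each further nonzero factor of $\fc_n$ would extend it by one.

\begin{ques}
Is $\fc_n^S$ nonzero when $|S|\ge5$? Is the global dimension of $U(\g_n)$ finite for $n\ge4$?
\end{ques}

\section{$K(P\Sigma_n,1)$ as a formal space}

In this section $\kk=\Q$. Sullivan \cite[Section 12]{Sul} observed that formality can be proved by lifting a grading automorphism from cohomology to cochains. We need a version without nilpotence hypotheses. The following is the main theorem of Drummond-Cole and Horel, specialized to commutative algebras over $\Q$.

\begin{thm}[\cite{DCH}]\label{criterion}
Let $B$ be a commutative differential graded $\Q$-algebra, considered without unit. If $B$ has an endomorphism acting on $H^p(B)$ as multiplication by $2^p$ for every $p$, then $B$ is joined to $H^*(B)$ by quasi-isomorphisms of such algebras.
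\end{thm}

\begin{prop}\label{squares}
Let $G$ be a group with a presentation in which each relator is either a commutator of two generators, or has the form $[a,bc]$ for generators $a,b,c$ such that $b$ and $c$ commute in $G$. If $H^*(G,\Q)$ is generated in degree $1$, then $K(G,1)$ is formal.
\end{prop}

\begin{proof}
Squares of commuting elements commute, and for a relator of the second kind we have $[a^2,b^2c^2]=[a^2,(bc)^2]=1$. Hence there is an endomorphism of $G$ which squares each generator. It acts on $H^1(G,\Q)$ as multiplication by $2$, and therefore on $H^p(G,\Q)$ as multiplication by $2^p$.

The corresponding based self-map of $K(G,1)$ induces an endomorphism of the algebra $B$ of polynomial forms vanishing at the base point. Theorem \ref{criterion} applies to $B$. Adjoining units to the resulting quasi-isomorphisms proves that $K(G,1)$ is formal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
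The presentation \eqref{mccool} has the form required in Proposition \ref{squares}, and $H^*(P\Sigma_n,\Q)$ is generated in degree $1$ by Theorem \ref{jmm}.
\end{proof}

Combining this with Theorem \ref{main} and \cite{PY}, we see that for $n\ge4$ the space $K(P\Sigma_n,1)$ is formal and aspherical, but its $\Q$-completion is not aspherical.

We end by extending our results to right-angled Artin groups, using the preprints \cite{Ard,MM}. For a finite graph $\Gamma$, let $G_\Gamma$ be the group of pure symmetric automorphisms of the right-angled Artin group on $\Gamma$, and let $\g_\Gamma$ be the rational graded Lie algebra of its lower central series.

\begin{cor}
The space $K(G_\Gamma,1)$ is formal. Moreover, either $U(\g_\Gamma)$ is Koszul, or $H^i(\g_\Gamma)$ is infinite dimensional for $i=3,4,5,6$.
\end{cor}

\begin{proof}
The presentation of $G_\Gamma$ by partial conjugations \cite{KP} has the form required in Proposition \ref{squares}, and $H^*(G_\Gamma,\Q)$ is generated in degree $1$ by \cite[Theorem B]{Ard}. If $U(\g_\Gamma)$ is not Koszul, then $\g_4$ is a retract of $\g_\Gamma$ by \cite[Theorem A and Section 3]{MM}, and Theorem \ref{higher} applies.
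\end{proof}

\end{document}
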